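\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Multiplicative bounds for torsion orders]{Multiplicative bounds and exact values for torsion orders of complete intersections}
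\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the torsion order of a very general complex complete intersection of multi-degree $(d_1,\dots,d_r)$ from both sides, uniformly in all large dimensions. It is divisible by every product $m_1\cdots m_r$ with $2m_i\le d_i$, and it divides $\prod_i(d_i-1)!$. In particular, for $r$ equations of degree $2p$ with $p$ prime, its $p$-part is exactly $p^r$. We also compute the torsion order of infinitely many families of very general Fano complete intersections in products of two projective spaces. For these, Roitman's bound is attained. The lower bounds come from a reciprocity law on non-archimedean curves.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
The torsion order $\Tor(X)$ of a smooth projective rationally connected variety is the least positive integer by which the diagonal must be multiplied before it decomposes. It is a stable birational invariant, and it divides the degree of every unirational parametrization. For a Fano complete intersection of multi-degree $(d_1,\dots,d_r)$, a construction of Roitman \cite{Roitman} gives $\Tor(X)\mid\prod_i d_i!$. Write $d!^*$ for the least common multiple of $1,\dots,d$. Chatzistamatiou and Levine \cite{CL} proved that $\prod_i d_i!^*$ divides the torsion order of the \emph{generic} complete intersection over its field of definition. Each equation contributes a factor to this bound. Its proof rests on the absence of zero-cycles of degree one, and so says nothing over an algebraically closed field.

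Over $\C$, lower bounds come from the specialization method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}. Degenerations to positive characteristic \cite{Kollar,Totaro,CL} apply when the dimension is at most linear in the degrees. Schreieder \cite{S19,S21} reached dimensions exponential in the degree. His bounds were improved by Lange--Schreieder \cite{LS} and extended to complete intersections and to hypersurfaces in products by Lange--Zhang \cite{LZ}. Recently Hotchkiss \cite{Hotchkiss}, for $d\ge5$, and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ}, for $d=4$, proved that $\Tor(X)\neq1$ for very general hypersurfaces of arbitrarily large dimension. See Liang--Xu \cite{LX} for complete intersections in products.

As far as we know, every prime power that these works detect in the torsion order of a very general Fano complete intersection is bounded by the degree of a single equation. We show that in large dimension the contributions of the equations multiply, as they do in the generic case.

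\begin{introthm}[Theorem~\ref{thm:main}, Corollary~\ref{cor:exact}]
Let $X\subset\P^N_\C$ be a very general complete intersection of multi-degree $(d_1,\dots,d_r)$, with all $d_i\ge2$.
\begin{enumerate}[i)]
\item If $N\ge343r^4$, then $\prod_{i=1}^r\lfloor d_i/2\rfloor!^*$ divides $\Tor(X)$.
\item If $N$ is large compared with the degrees, then $\Tor(X)$ divides $\prod_{i=1}^r(d_i-1)!$.
\end{enumerate}
In particular, if $p$ is a prime and $d_1=\dots=d_r=2p$, then for all large $N$ the $p$-part of $\Tor(X)$ is exactly $p^r$.
\end{introthm}

For example, a very general intersection of $r$ quartics of large dimension has torsion order $2^r3^b$ for some $b\le r$. Such a variety is unirational, and all its parametrizations have degree divisible by $2^r$. The case of one quartic is due to \cite{BBPZ}.

In a product of two projective spaces we recover over $\C$ the whole of the generic bound of \cite{CL}. This determines the torsion order for infinitely many families.

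\begin{introthm}[Theorem~\ref{thm:product}]
Let $X\subset\P^N_\C\times\P^n_\C$ be a very general complete intersection of bidegrees $(e_1,d_1),\dots,(e_r,d_r)$. Assume that $d_i\ge2$, $e_i\ge2d_i$, $\sum_id_i\le n$, and that $N$ is large compared with $n$. Then
\[
\prod_{i=1}^rd_i!^*\ \Big|\ \Tor(X)\ \Big|\ \prod_{i=1}^rd_i!.
\]
If all $d_i$ are at most $3$, then $\Tor(X)=\prod_id_i!$.
\end{introthm}

Thus for all $0\le b\le r$ there are smooth Fano varieties of Picard rank two with torsion order exactly $2^r3^b$.

Two limitations should be stated. We do not determine $\Tor(X)$ at all primes for complete intersections in $\P^N$. Moreover, our lower bound in $\P^N$ is trivial when all degrees are at most three. So it does not address cubic hypersurfaces of dimension at least four; for threefolds see \cite{EFS}.

The obstruction is an iterated residue of a symbol $(x_1,\dots,x_g)$ in coordinates on a torus. The idea of pairing such a symbol with equations that become anisotropic near its poles comes from \cite{CTO,HPT,S19,S21,Hotchkiss}. Our use of widely separated scales to keep the degree low was suggested by \cite{BBPZ}. Unlike the Pfister form arguments, ours does not require the symbol to vanish in any function field. We need only the divisibility of one determinant in a value group, and divisibilities in different rows of a determinant multiply. The equations are made of $2\times2$ minors of a matrix of variables, and are arranged so that each controls a different row.

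Section~\ref{sec:torsion} fixes conventions, and Section~\ref{sec:upper} contains the upper bounds. The valuative obstruction is established in Section~\ref{sec:criterion}. We construct the equations in Section~\ref{sec:equations} and deduce the theorems in Section~\ref{sec:lower}.

\section{Torsion orders}\label{sec:torsion}
All fields have characteristic zero. Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $\eta\in X(k(X))$ be its generic point. The torsion order $\Tor(X)$ is the order of $\eta$ in the cokernel of $\CH_0(X)\to\CH_0(X_{k(X)})$. It may be infinite, in which case we regard it as divisible by every integer. We use the following facts from \cite[\S\S1--2]{CL}.

\begin{lemma}\label{lem:basic}
1. For every field $F\supset k$, the order of a class of degree zero in $\CH_0(X_F)$ divides $\Tor(X)$.\\
2. $\Tor(X)$ does not change under an extension of algebraically closed fields.\\
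3. $\Tor(X)$ divides the degree of every dominant rational map $\P^{\dim X}\dashrightarrow X$.
\end{lemma}

We call a complete intersection \emph{very general} if the coefficients of its equations are algebraically independent over $\Q$. Over $\C$ this excludes countably many proper closed subsets of the parameter space. A very general complete intersection is a base change of the geometric generic one over $\Q$. It is therefore smooth. By Lemma~\ref{lem:basic}(2), its torsion order depends only on the ambient space and the degrees, and may be computed over any algebraically closed field.

\section{Torsion order for complete intersections: upper bounds}\label{sec:upper}
A linear subspace saves one factor for each equation in Roitman's construction.

\begin{proposition}\label{prop:upper}
Let $X\subset\P^N_k$ be a smooth complete intersection of multi-degree $(d_1,\dots,d_r)$, with $d_i\ge2$. Put $\ell=\sum_i(d_i-1)$. If
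\begin{equation}\label{eq:large}
N\ge\ell+\sum_{i=1}^r\binom{d_i+\ell-1}{\ell},
\end{equation}
then $\Tor(X)$ divides $\prod_i(d_i-1)!$.
\end{proposition}

\begin{proof}
Suppose that $X$ contains a $\P^{j-1}$, with $1\le j\le\ell$. The condition that its span with a point of a complementary $\P^{N-j}$ lies in $X$ consists of $\sum_i\binom{d_i+j-1}{j}$ homogeneous equations of positive degree. They have a solution by \eqref{eq:large}. Hence $X$ contains a linear space $\Lambda\cong\P^\ell$. Fix $o\in\Lambda(k)$.

Let $f_1,\dots,f_r$ define $X$, put $F=k(X)$, and choose a vector representing $\eta$. For a vector $y$ in the cone over $\Lambda$ we have
\[
f_i(\eta+sy)=\sum_{j=1}^{d_i-1}s^jf_{ij}(y),
\]
where $f_{ij}$ is a form of degree $j$ on $\Lambda_F$. There are $\ell$ of these forms. Their common zero locus supports a zero-cycle of degree $\prod_i(d_i-1)!$, namely the localized top Chern class \cite[\S14.1]{Fulton}.

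If $y$ is a closed point of this locus, the line joining $y$ and $\eta$ lies in $X_{F(y)}$. Pushing forward to $X_F$ and using $\CH_0(\Lambda_F)=\Z$, we get $[F(y):F](\eta-o)=0$ in $\CH_0(X_F)$. Therefore $\prod_i(d_i-1)!$ kills $\eta-o$.
\end{proof}

\begin{proposition}\label{prop:upperproduct}
Let $X\subset\P^N_k\times\P^n_k$ be a very general complete intersection of bidegrees $(e_i,d_i)$, with $e_i\ge1$, $d_i\ge2$ and $\sum_id_i\le n$. Then $\Tor(X)$ divides $\prod_id_i!$.
\end{proposition}

\begin{proof}
Let $H$ and $h$ be the hyperplane classes of the two factors, and put $F=k(X)$. The generic fiber $Y$ of the projection $\pi:X\to\P^N$ is a base change of the generic complete intersection of multi-degree $(d_1,\dots,d_r)$ in $\P^n$. Roitman's construction gives
\[
\Big(\prod_id_i!\Big)\,\eta=\Big(\prod_i(d_i-1)!\Big)\,h^{n-r}\quad\text{in }\CH_0(Y_F);
\]
see the proof of \cite[Proposition~4.1]{CL}. Now $Y_F$ is the fiber of $X_F\to\P^N_F$ over the rational point $\pi(\eta)$. So $h^{n-r}$ pushes forward to $H^Nh^{n-r}\in\CH_0(X_F)$, and this class is defined over $k$.
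\end{proof}

\section{A valuative obstruction}\label{sec:criterion}
Let $K=\C((t^\Q))$ be the field of Hahn series, with the valuation $v(t)=1$. It is algebraically closed. A \emph{valued extension} of $K$ is a field $L\supset K$ with a valuation $v:L^\times\to\R$ extending that of $K$.

Fix real numbers $\gamma,\epsilon_1,\dots,\epsilon_g$ such that $1,\gamma,\epsilon_1,\dots,\epsilon_g$ are linearly independent over $\Q$. Put
\[
\Gamma=\Q\oplus\Z\epsilon_1\oplus\dots\oplus\Z\epsilon_g\subset\R,\qquad F=\C((t^\Gamma)).
\]
Then $F$ is a complete valued extension of $K$. We write $\Gamma_\Q$ for the $\Q$-span of $\Gamma$.

Let $X$ be a smooth projective $K$-variety and $V\subset X$ an affine open subset. Let $\sG$ be a finite set of generators of the $K$-algebra $\sO(V)$, and let $x_1,\dots,x_g$ be units on $V$.

\begin{definition}
Let $L$ be a valued extension of $K$. A point $P\in V(L)$ is \emph{inner} if $\min_{\phi\in\sG}v(\phi(P))>-\gamma$. It is a \emph{boundary point} if this minimum equals $-\gamma$.
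\end{definition}

\begin{proposition}\label{prop:criterion}
Let $M\ge1$ be an integer, and assume the following.
\begin{enumerate}[(a)]
\item There is an inner point $P_0\in V(F)$ with $v(x_a(P_0))=\epsilon_a$ for all $a$.
\item For every valued extension $L$ and every boundary point $P\in V(L)$, the element
\[
v(x_1(P))\wedge\dots\wedge v(x_g(P))\in\textstyle\bigwedge^g_\Z\big(v(L^\times)/\Q\big)
\]
is divisible by $M$.
\end{enumerate}
Then $M$ divides $\Tor(X)$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the completion of an algebraic closure $\bar F$. It has value group $\Gamma_\Q$ and residue field $\C$. Choose a $\Q$-linear map $\lambda:\R\to\Q^g$ that kills $1$ and sends $\epsilon_1,\dots,\epsilon_g$ to the standard basis. For an inner point $P\in V(\Omega)$ put
\[
\omega(P)=\det\big(\lambda v(x_1(P)),\dots,\lambda v(x_g(P))\big)\in\Q,
\]
and put $\omega(P)=0$ for all other $P\in X(\Omega)$. By base change and linearity, $\omega$ is defined on the zero-cycles of $X_F$. We have $\omega(P_0)=1$, while $\omega(P_1)=0$ for every $P_1\in X(K)$.

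We will show that $\omega$ sends cycles rationally equivalent to zero into $M\Z$. The order of $P_0-P_1$ in $\CH_0(X_F)$ is then divisible by $M$, and Lemma~\ref{lem:basic}(1) gives the result. So let $C$ be a smooth projective integral $F$-curve with a morphism to $X_F$, and let $f\in F(C)^\times$. We have to prove that
\begin{equation}\label{eq:goal}
\sum_{P\in C(\Omega)}\ord_P(f)\,\omega(P)\in M\Z.
\end{equation}
We may assume that the generic point of $C$ maps to $V$. We regard the $x_a$ and the elements of $\sG$ as rational functions on $C$, and discard those which vanish identically.

\smallskip
\emph{Step 1: a flow on a skeleton.}
Let $D\subset C(\Omega)$ be a finite set containing the zeros and poles of $f$, of the $x_a$, and of the elements of $\sG$. Choose a skeleton $\Sigma$ of the Berkovich curve $C^{\rm an}_\Omega\setminus D$, working on each connected component. It is a finite metric graph, whose vertices have type~2, together with one ray leading to each point of $D$. We use the slope formula \cite[Theorem~5.15]{BPR}. It says that for a rational function $\phi$ with divisor supported in $D$:
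\begin{itemize}
\item $v(\phi)$ factors through the retraction onto $\Sigma$, and is affine with integral slope on each edge and each ray;
\item the outgoing slopes of $v(\phi)$ at each vertex sum to zero;
\item the slope of $v(\phi)$ along the ray towards $P$ is $\ord_P(\phi)$.
\end{itemize}

Let $\xi$ be a point on an oriented edge or ray, and write $\partial\phi$ for the slope of $v(\phi)$ along it. Define $J$ as the determinant of the square matrix of size $g+1$ with rows
\[
\big(\partial\phi,\ \lambda(v(\phi)(\xi))\big),\qquad\phi=f,x_1,\dots,x_g.
\]
Moving $\xi$ along the edge adds multiples of the first column to the others. Hence $J$ depends only on the oriented edge, and it changes sign with the orientation. At a vertex, the matrices for the outgoing edges have the same last $g$ columns, and their first columns sum to zero. So the outgoing values of $J$ sum to zero.

Let $\Sigma^\circ\subset\Sigma$ be the open subset on which $v(\phi)>-\gamma$ for all $\phi\in\sG$. It meets each edge and each ray in an interval. Its boundary $B$ in $\Sigma$ is finite. At a point of $B$, some $v(\phi)$ takes the value $-\gamma\notin\Gamma_\Q$. Thus the points of $B$ have type~3 and are not vertices. For $\xi\in B$, let $J(\xi)$ be the value of $J$ in the direction leaving $\Sigma^\circ$.

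Since $\sG$ generates $\sO(V)$, the tail of the ray towards $P\in D$ lies in $\Sigma^\circ$ exactly when $P$ maps to an inner point of $V$. In that case the $x_a$ are units at $P$, so $J=\ord_P(f)\,\omega(P)$ on this ray. The total flow out of $\Sigma^\circ$ is zero, which gives
\begin{equation}\label{eq:flow}
\sum_P\ord_P(f)\,\omega(P)=-\sum_{\xi\in B}J(\xi).
\end{equation}

\smallskip
\emph{Step 2: the denominator of $J(\xi)$.}
Fix $\xi\in B$, and let $L$ be the field $F(C)$ with the valuation induced by $\xi$. The generic point of $C$ defines a boundary point in $V(L)$. Take $\phi\in\sG$ with $v(\phi)=-\gamma$. The field $L$ is finite over $F(\phi)$, which has value group $\Gamma\oplus\Z\gamma$ and residue field $\C$. Hence $L$ has residue field $\C$, and
\[
\Gamma'=v(L^\times)\cap\Gamma_\Q
\]
contains $\Gamma$ with finite index. Call this index $e$.

The point $\xi$ has type~3 and lies on the skeleton of an annulus. Its value group over $\Omega$ is therefore $\Gamma_\Q\oplus\Z\tau$ for some $\tau$. With the right sign for $\tau$, the outward slope $\partial\psi$ at $\xi$ of any nonzero rational function $\psi$ is the coefficient of $\tau$ in $v(\psi)(\xi)$. We obtain a homomorphism
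\[
v(L^\times)/\Q\to\Z\oplus\Q^g,\qquad v(\psi)\mapsto(\partial\psi,\lambda v(\psi)).
\]
Its image meets $0\oplus\Q^g$ in the lattice $\lambda(\Gamma')$, which contains $\Z^g$ with index $e$. The determinant of any $g+1$ elements of the image thus lies in $\frac1e\Z$. By (b), the element $v(f)\wedge v(x_1)\wedge\dots\wedge v(x_g)$ is divisible by $M$. It follows that
\begin{equation}\label{eq:denominator}
J(\xi)\in\tfrac Me\,\Z.
\end{equation}

\smallskip
\emph{Step 3: Galois orbits.}
Points outside $\Sigma$ retract to points of type~2. So $B$ is also the boundary, in the whole of $C^{\rm an}_\Omega\setminus D$, of the set where $v(\phi)>-\gamma$ for all $\phi\in\sG$. In particular, $B$ is stable under ${\rm Gal}(\bar F/F)$. Conjugate points of $B$ have the same value of $J$, because all our functions are defined over $F$. By \eqref{eq:flow} and \eqref{eq:denominator}, it remains to see that the size of the orbit of $\xi$ is divisible by $e$.

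Let $\delta\in\Gamma'$, and choose $z\in L$ with $v(z)=\delta$. By Hensel's lemma, the unit $z^e/t^{e\delta}$ is an $e$th power in the completion $\hat L$. So $t^{e\delta}$ is an $e$th power in $\hat L$. As $F$ contains all roots of unity, the Kummer extension $F'=\C((t^{\Gamma'}))$ of $F$, which has degree $e$, embeds in $\hat L$.

Every conjugate $\xi'$ of $\xi$ induces the same valuation on $L$. It thus gives an embedding of $\hat L$ into the completed residue field of $\xi'$, and this restricts to an $F$-embedding $F'\to\bar F$. We get a Galois equivariant map from the orbit of $\xi$ to the set of the $e$ embeddings of $F'$. The Galois group acts transitively on the target, so all fibers have the same size. This proves \eqref{eq:goal}.
\end{proof}

\section{The equations}\label{sec:equations}
Fix integers $r,s,\nu$ with
\begin{equation}\label{eq:parameters}
r\ge1,\qquad s\ge8r+1,\qquad r\le\nu\le\binom s4,
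\end{equation}
and put $g=2rs$. We work on the affine space $\A^{g(g+1)+\nu}$ with coordinates
\[
y_{ab}\quad(0\le a,b\le g,\ a\ne b),\qquad w_1,\dots,w_\nu.
\]
This section is devoted to the following statement.

\begin{proposition}\label{prop:equations}
Let $m_1,\dots,m_r\ge1$ be integers, and let $G_1,\dots,G_r\in\C[y,w]$. There are an integer $A\ge1$ and polynomials $F_1,\dots,F_r\in\Z[t^{\pm1}][y,w]$ with these properties.
\begin{enumerate}[(1)]
\item $F_i$ has total degree at most $2m_i$, and degree at most $m_i$ in $w$.
\item If a smooth projective $K$-variety $X$ contains the affine scheme
\begin{equation}\label{eq:affine}
F_1+t^AG_1=\dots=F_r+t^AG_r=0
\end{equation}
as an open subscheme, then $m_1\cdots m_r$ divides $\Tor(X)$.
\end{enumerate}
\end{proposition}

\subsection{}
Put $y_{aa}=1$ and $x_a=y_{a0}$, so that $x_0=1$. The matrix $(y_{ab})$ has rank one exactly when $y_{ab}=x_a/x_b$ for all $a,b$. For the $g^2$ positions $(a,b)$ with $b\ne0$ and $a\ne b$ we put
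\[
u_{ab}=y_{ab}-x_a/x_b\ \in\ S:=\C[y,w][x_1^{-1},\dots,x_g^{-1}].
\]
A \emph{label} is a Laurent monomial in $x_1,\dots,x_g$ with exponents in $\{-1,0,1\}$. Its \emph{support} is the set of indices of the variables that occur in it.

\begin{lemma}\label{lem:minors}
Let $R,C\subset\{1,\dots,g\}$ be disjoint sets with $s$ elements each. There are an ordering $u_1,\dots,u_{g^2}$ of the $u_{ab}$, polynomials $q_j,q_j'\in\Z[y]$ of degree at most two, and Laurent monomials $M_j,M_j'$ in $x$, such that
\begin{equation}\label{eq:congruence}
q_j\equiv M_ju_j,\qquad q_j'\equiv M_j'u_j\pmod{(u_1,\dots,u_{j-1})S}.
\end{equation}
Moreover, the quotients $\mu_j=M_j/M_j'$ are labels with pairwise distinct supports contained in $R\cup C$. Each of these supports has at most two elements in $R$, and none is a one-element subset of $R$.
\end{lemma}

\begin{proof}
Order the columns $b\in\{1,\dots,g\}$ so that the elements $c_1,\dots,c_s$ of $C$ come first, and put $c_0=0$. Within column $b$, order the $g$ rows $a\ne b$ so that the elements of $R\setminus\{b\}$ come first. List the $u_{ab}$ column by column.

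Call $(c,d)$ a \emph{pivot} for $(a,b)$ if $d$ is $0$ or a column earlier than $b$, and if $c$ is $b$ or a row earlier than $a$ in column $b$. Modulo the $u$'s that precede $u_{ab}$ we then have
\[
y_{cd}y_{ab}-y_{ad}y_{cb}\equiv(x_c/x_d)\,u_{ab}.
\]
We take for $q_j,q_j'$ the minors belonging to two pivots $(c,d)$ and $(c',d')$, which may coincide. Then $\mu_j=(x_c/x_{c'})(x_{d'}/x_d)$. It remains to choose the pivots.

By \eqref{eq:parameters} we have $\binom s2\ge2g$ and $\binom{s-1}2\ge g$. For $b=c_l\in C$ put $D_b=(0,c_{l-1})$. For each column $b\notin C$ choose two ordered pairs $D_b,D_b'$ of distinct elements of $C$, in such a way that all the underlying two-element sets are different. Suppose that $a$ is the $l$th row of column $b$.
\begin{itemize}
\item If $l=1$, take $c=c'=b$ and $(d,d')=D_b$.
\item If $l=2$ and $b\notin C$, take $c=c'=b$ and $(d,d')=D_b'$.
\item If $l=2$ and $b\in C$, take $c=b$, let $c'\in R$ be the first row, and take $d=d'=0$.
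\item If $l\ge3$, take $(d,d')=D_b$. Let $\{c,c'\}$ be a two-element subset of $R\setminus\{b\}$, consisting of rows earlier than $a$, that has not yet been used in this column.
\end{itemize}
The last choice is possible: $l-3$ subsets have been used, and $l-2$ is at most both $\binom{l-1}2$ and $\binom{s-1}2$.

In the first two cases the support of $\mu_j$ lies in $C$, and it determines $b$ and $l$. In the third case it consists of $b$ and one element of $R$. In the last case it has two elements in $R$; its part in $C$ determines $b$, and its part in $R$ then determines $l$. So the supports are pairwise distinct and have the stated form.
\end{proof}

\subsection{}\label{ssec:definition}
Partition $\{1,\dots,g\}$ into sets $R_1,C_1,\dots,R_r,C_r$ with $s$ elements each. We define $F_i$ in terms of an integer $A\ge1$, to be chosen later. If $m_i=1$, put $F_i=w_i-1$.

Suppose that $m=m_i\ge2$. Apply Lemma~\ref{lem:minors} to $R_i$ and $C_i$. The resulting ordering and labels depend on $i$, as do the following choices. Pick distinct $\alpha,\alpha'\in R_i$. To the indices $l\in\{1,\dots,\nu\}\setminus\{i\}$ assign distinct four-element subsets $\{a,b,c,d\}$ of $R_i$, and put
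\[
\kappa_l=y_{ab}y_{cd},\qquad\bar\kappa_l=\frac{x_ax_c}{x_bx_d}.
\]
With $h=\sum_{a\ne b}y_{ab}$ and $A_j=(g^2+1-j)A$, we set
\begin{equation}\label{eq:F}
F_i=x_\alpha w_i^m-x_\alpha+t\,x_{\alpha'}h^m+t\sum_{l\ne i}\kappa_lw_l^m+\sum_{j=1}^{g^2}t^{-mA_j}q_j(q_j')^{m-1}.
\end{equation}
Since $m\ge2$, Proposition~\ref{prop:equations}(1) holds. We shall compare $F_i$ with
\begin{equation}\label{eq:Phi}
\Phi_i=x_\alpha w_i^m-x_\alpha+t\,x_{\alpha'}h^m+t\sum_{l\ne i}\bar\kappa_lw_l^m+\sum_{j=1}^{g^2}t^{-mA_j}\mu_j(M_j'u_j)^m.
\end{equation}
By the \emph{terms} of $\Phi_i$ we mean the summands displayed here. Up to sign, each is the product of a power of $t$, a label supported in $R_i\cup C_i$, and an $m$th power. The first two terms have the same label $x_\alpha$. Any other two terms have labels with different supports.

Let $d$ be an upper bound for the numbers $2m_i$ and $\deg G_i$. Choose $\gamma\in(2,3)$ and $\epsilon_a\in(0,1/(d+1))$ with $1,\gamma,\epsilon_1,\dots,\epsilon_g$ linearly independent over $\Q$. Let $V$ be the open subset $x_1\cdots x_g\ne0$ of the scheme \eqref{eq:affine}. The set
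\[
\sG=\{x_a/x_b,\ y_{ab},\ w_l\}
\]
generates $\sO(V)$. Inner and boundary points refer to these choices.

\begin{lemma}\label{lem:boundary}
The following holds for all large $A$. Let $P\in V(L)$ be a boundary point at which $v(x_1),\dots,v(x_g)$ are linearly independent over $\Q$. Then for each $i$ with $m_i\ge2$, two terms of $\Phi_i$ with different labels have the same finite valuation at $P$.
\end{lemma}

\begin{proof}
All functions are evaluated at $P$. The elements of $\sG$ have valuation at least $-\gamma$. So every fixed element of $S$ has valuation bounded below, and every fixed Laurent monomial in $x$ has bounded valuation. We write $c$ for a sufficiently large constant that is independent of $A$, $L$ and $P$. Fix $i$, and put
\[
m=m_i,\qquad\beta=\min\big(0,\ \min_j(v(u_j)-A_j)\big).
\]

Let $\sigma$ be the least valuation of a term of $\Phi_i$. We have
\begin{equation}\label{eq:sigma}
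\sigma\le m\beta+c.
\end{equation}
Indeed, if $\beta=0$ we use the term $x_\alpha$. Otherwise we use the term indexed by a $j$ with $v(u_j)-A_j=\beta$.

Next we show that
\begin{equation}\label{eq:error}
v(F_i+t^AG_i-\Phi_i)\ge m\beta+A-c.
\end{equation}
By \eqref{eq:congruence}, the difference $q_j(q_j')^{m-1}-\mu_j(M_j'u_j)^m$ lies in the ideal
\[
(u_1,\dots,u_{j-1})\,(u_1,\dots,u_j)^{m-1}S.
\]
We have $v(u_l)\ge\beta+A_j+A$ for $l<j$, and $v(u_j)\ge\beta+A_j$. After multiplication by $t^{-mA_j}$, this difference therefore has valuation at least $m\beta+A-c$. The element $(\kappa_l-\bar\kappa_l)w_l^m$ lies in the ideal generated by all the $u_j$, so its valuation is at least $\beta+A-c$. Finally, $v(t^AG_i)\ge A-c$. Since $\beta\le0$, this proves \eqref{eq:error}.

Now $F_i+t^AG_i$ vanishes at $P$. For $A>2c$, the inequalities \eqref{eq:sigma} and \eqref{eq:error} give $v(\Phi_i)>\sigma$. So at least two terms of $\Phi_i$ have valuation $\sigma$.

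Suppose the lemma fails for $i$. Then these two terms are the first two. Thus $v(w_i)=0$, and every term has valuation at least $v(x_\alpha)$. We show that $P$ is inner, which is a contradiction.

The last sum in \eqref{eq:Phi} gives $v(u_j)\ge A_j-c\ge A-c$. For $A$ large, all $u_j$ therefore have valuation greater than $\gamma$. Put $\delta=\max_{a,b}v(x_a/x_b)$, so that $|v(x_a/x_b)|\le\delta\le\gamma$. It follows that $v(y_{ab})=v(x_a/x_b)$. By the independence assumption, the monomials $x_a/x_b$ with $a\ne b$ have pairwise distinct valuations. Hence $v(h)=-\delta$. The third term of $\Phi_i$ now yields
\[
m\delta\le1+v(x_{\alpha'}/x_\alpha)\le1+\delta,
\]
so $\delta\le1$. For $l\ne i$, the term $t\bar\kappa_lw_l^m$ yields
\[
m\,v(w_l)\ge v(x_\alpha)-1-v(\bar\kappa_l)\ge-1-3\delta\ge-4,
\]
so $v(w_l)\ge-2$. Every element of $\sG$ thus has valuation at least $-2>-\gamma$.
\end{proof}

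\begin{proof}[Proof of Proposition~\ref{prop:equations}]
Take $A$ as in Lemma~\ref{lem:boundary}. We check the hypotheses of Proposition~\ref{prop:criterion} with $M=m_1\cdots m_r$.

For (a), put $x_a=t^{\epsilon_a}$ for $a\ge1$, put $y_{ab}=x_a/x_b$, and put $w_l=0$ for $l>r$. All the minors $q_j$ then vanish. Divide the $i$th equation by $x_\alpha$ when $m_i\ge2$. Every $y_{ab}$ has valuation greater than $-1/(d+1)$, and so does $x_\alpha^{-1}$. The equations \eqref{eq:affine} therefore take the form
\[
w_i^{m_i}-1+E_i(w_1,\dots,w_r)=0,\qquad i=1,\dots,r,
\]
where the coefficients of $E_i$ are elements of $F$ of positive valuation. By Hensel's lemma there is a solution in $F$ reducing to $(1,\dots,1)$. This is the required inner point.

For (b), let $P\in V(L)$ be a boundary point. The group $v(L^\times)/\Q$ is torsion-free, and hence so are its exterior powers. If the $v(x_a)$ are linearly dependent over $\Q$, their wedge product is therefore zero.

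Otherwise Lemma~\ref{lem:boundary} applies. For each $i$ with $m_i\ge2$, let $z_i$ be the quotient of the two labels it provides. Equality of the valuations of the two terms shows that $v(z_i)$ is divisible by $m_i$ in $v(L^\times)/\Q$. The monomial $z_i$ involves only variables indexed by $R_i\cup C_i$. One of them has exponent $\pm1$, because the two labels have different supports.

The sets $R_i\cup C_i$ are disjoint. So we may replace this variable by $z_i$, for all these $i$ at once, and the element $v(x_1)\wedge\dots\wedge v(x_g)$ changes at most by a sign. It is therefore divisible by $m_1\cdots m_r$.
\end{proof}

\section{Torsion order for very general complete intersections: lower bounds and exact values}\label{sec:lower}
Working one prime at a time, one sees that $\prod_ia_i!^*$ is the least common multiple of the products $m_1\cdots m_r$ with $1\le m_i\le a_i$; compare \cite[Lemma~5.4]{CL}.

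\begin{theorem}\label{thm:main}
Let $X\subset\P^N_\C$ be a very general complete intersection of multi-degree $(d_1,\dots,d_r)$, with $d_i\ge2$. If $N\ge343r^4$, then $\prod_i\lfloor d_i/2\rfloor!^*$ divides $\Tor(X)$. If \eqref{eq:large} holds, then $\Tor(X)$ divides $\prod_i(d_i-1)!$.
\end{theorem}

\begin{proof}
The second assertion is Proposition~\ref{prop:upper}. For the first, let $s$ be the largest integer for which $g=2rs$ satisfies $g(g+1)+r\le N$. When $s=8r+1$ we have $g\le18r^2$, and then $g(g+1)+r\le343r^4$. So our $s$ is at least $8r+1$.

Put $\nu=N-g(g+1)\ge r$. By the maximality of $s$, and since $s\ge9$,
\[
\nu<8r^2s+4r^2+3r\le9r^2s\le\frac{9s(s-1)^2}{64}\le\binom s4.
\]
Thus \eqref{eq:parameters} holds, and we may use $y,w$ as coordinates on a standard affine chart of $\P^N$.

Let $1\le m_i\le d_i/2$. Take polynomials $G_i\in\C[y,w]$ of degree $d_i$ whose coefficients are all algebraically independent over $\Q$. Let $A$ and $F_i$ be given by Proposition~\ref{prop:equations}. The polynomial $F_i+t^AG_i$ has degree $d_i$. The coefficients of these $r$ polynomials are algebraically independent over $\Q(t)$, because those of the $G_i$ are. Their homogenizations therefore define a very general complete intersection over $K$.

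Its torsion order is divisible by $m_1\cdots m_r$, by Proposition~\ref{prop:equations}. It equals $\Tor(X)$, by Section~\ref{sec:torsion}. Now let the $m_i$ vary.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $p$ be a prime. Suppose that $c$ of the degrees $d_i$ equal $2p$ and that the others are at most $p$. If $N\ge343r^4$ and \eqref{eq:large} holds, then the largest power of $p$ dividing $\Tor(X)$ is $p^c$.
\end{corollary}

\begin{proof}
Both $p!^*$ and $(2p-1)!$ are divisible by $p$ exactly once, and $(d-1)!$ is prime to $p$ for $d\le p$.
\end{proof}

\begin{theorem}\label{thm:product}
For every $n$ there is an integer $N_0$ with the following property. Let $N\ge N_0$, and let $X\subset\P^N_\C\times\P^n_\C$ be a very general complete intersection of bidegrees $(e_1,d_1),\dots,(e_r,d_r)$, where $d_i\ge2$, $e_i\ge2d_i$ and $\sum_id_i\le n$. Then $\Tor(X)$ is divisible by $\prod_id_i!^*$ and divides $\prod_id_i!$. If all $d_i$ are at most $3$, then $\Tor(X)=\prod_id_i!$.
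\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upperproduct}. Let $s$ be the largest integer for which $g=2rs$ satisfies $g(g+1)\le N$, and put $\nu=N-g(g+1)+n$. Then
\[
r\le n\le\nu<8r^2s+4r^2+2r+n.
\]
As $N$ grows so does $s$. Hence \eqref{eq:parameters} holds for all $r\le n$ once $N$ is large in terms of $n$.

On the chart $\A^N\times\A^n$, take the $y_{ab}$ among the coordinates of $\A^N$, and let the $w_l$ be all the remaining coordinates. Let $1\le m_i\le d_i$, and let $G_i$ be polynomials of bidegree $(e_i,d_i)$ with algebraically independent coefficients. By Proposition~\ref{prop:equations}(1), $F_i$ has degree at most $2m_i\le e_i$ on $\A^N$ and at most $m_i\le d_i$ on $\A^n$. As before, the polynomials $F_i+t^AG_i$ define a very general complete intersection of the given bidegrees over $K$. So $m_1\cdots m_r$ divides $\Tor(X)$, and the lower bound follows.

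The last assertion holds because $d!^*=d!$ for $d\le3$.
\end{proof}

\begin{ex}
Let $r\ge1$ and $0\le b\le r$. In $\P^N\times\P^{2r+b}$, intersect $b$ very general divisors of bidegree $(6,3)$ with $r-b$ very general divisors of bidegree $(4,2)$. For large $N$ this is a smooth Fano variety by adjunction, and it has Picard rank two by the Lefschetz theorem. Its torsion order is exactly $2^r3^b$.
\end{ex}

\begin{remark}
The lower bounds also hold for the higher torsion orders $\Tor^{(j)}$ of \cite{CL} when $j<g$. Indeed, $\Tor^{(j)}(X)\cdot P_0$ is rationally equivalent to a cycle on $Z_F$, for a closed subset $Z\subset X$ of dimension at most $j$ defined over $K$. At a point $P$ with $\omega(P)\ne0$, the values $v(x_a(P))$ are linearly independent modulo $\Q$. The $x_a(P)$ are then algebraically independent over $K$. So $\omega$ vanishes on $Z_F$, and $M$ divides $\Tor^{(j)}(X)$. In Theorem~\ref{thm:main} this covers all $j\le\sqrt N-2r-1$.
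\end{remark}

\end{document}
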